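\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newcommand{\Seq}[1]{( #1 )}
\newcommand\N{\mathbf{N}}
\newcommand\Mscr{\mathscr{M}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\cl{\overline}
\newcommand{\Th}{{}^{\textrm{th}}}

\title[far from idempotent]{Means on free binary systems \\ are far from idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every mean \(\mu\) on a free binary system is shown to satisfy
\(\|\mu*\mu-\mu\| \geq 1/2\) and \(\|(\mu*\mu)*\mu-\mu*(\mu*\mu)\| \geq 2/3\).
Both constants are optimal.
This sharpens Moore's theorem that no such mean is idempotent.
For means which vanish on points, the first bound holds for every bounded-to-one operation.
Moore's nonassociative form of Hindman's theorem, which is true for products of at most two factors, is shown to fail for three.
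\end{abstract}

\maketitle

\section{Introduction}

A \emph{binary system} is a pair \((S,*)\) in which \(*\) is a binary operation on a nonempty set \(S\).
A \emph{mean} on \(S\) is a positive functional of norm \(1\) on \(\ell^\infty(S)\) or, equivalently, a finitely additive probability measure on the subsets of \(S\).
The set \(M(S)\) of means is itself a binary system:
\(\mu*\nu\) is the image under \(*\) of the mean on \(S \times S\) given by
\[
\mu \otimes \nu (f) = \int \left( \int f(s,t)\ d\nu(t) \right) d\mu(s).
\]
Distances between means will be measured in the norm of \(\ell^\infty(S)^*\), so that
\(\|\mu-\nu\| = 2\sup_{A \subseteq S} |\mu(A)-\nu(A)|\).
An \emph{atom} of \(\mu\) is a point \(s \in S\) with \(\mu(\{s\})>0\), and \(\mu\) is \emph{diffuse} if it has no atoms.

When \(*\) is associative, Ellis's Lemma \cite{Ellis} produces idempotent means, and even idempotent ultrafilters.
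These are the basis of the Galvin--Glazer proof of Hindman's Theorem \cite{Hindman}; see \cite{HS}.
In \cite{Moore_HEF}, Moore conjectured that both results survive the loss of associativity if ultrafilters are replaced by means.
His version of Ellis's Lemma asserted that every compact convex subsystem of \(M(S)\) has an idempotent.
He proved his version of Hindman's Theorem for products of at most two factors and pointed to right associated products of three factors as the next case.
He later refuted both conjectures \cite{Moore_idem}, showing in particular that no mean on a free binary system is idempotent.
That argument uses products of unbounded length and gives no lower bound for \(\|\mu*\mu-\mu\|\).

The conjectures were motivated by Thompson's group \(F\), which would be amenable if either were true.
OpenAI has recently proved that \(F\) is not amenable \cite{OpenAI}; see also the exposition by Kim and Lodha \cite{KL}.
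This implies the results of \cite{Moore_idem}.
It also implies that there is some positive lower bound for \(\|\mu*\mu-\mu\|\) on free binary systems, because the computation in \cite[\S 3]{Moore_HEF} shows that a nearly idempotent mean is nearly \(F\)-invariant.
The main purpose of this article is to determine the best bound.

\begin{thm} \label{main}
If \((S,*)\) is a free binary system and \(\mu \in M(S)\), then
\[
\|\mu*\mu-\mu\| \geq \frac12
\qquad \textrm{and} \qquad
\|(\mu*\mu)*\mu-\mu*(\mu*\mu)\| \geq \frac23 .
\]
Neither constant can be increased, and the first is attained.
\end{thm}

The source of the first constant is easy to describe.
Call \(s\) and \(t\) \emph{factors} of \(s*t\).
If \(A\) is closed under taking factors, then \(\mu*\mu(A) \leq \mu(A)^2\), as observed in \cite[\S 5]{Moore_HEF}.
A set of this kind with measure \(1/2\) would give the bound.
For a general mean there need not be one, and the work lies in finding a substitute.

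The substitute requires much less than freeness.
Say that \(*\) is \emph{bounded-to-one} if there is a finite bound on the size of the fibers of \(*:S \times S \to S\).
Say that \((S,*)\) is \emph{acyclic} if no element can be reached from itself by passing to a factor one or more times.
Free binary systems and free commutative binary systems have both properties.

\begin{thm} \label{submult}
Suppose that \(*\) is bounded-to-one.
Let \(\Mscr\) be \(M(S)\) if \((S,*)\) is acyclic and the set of diffuse means otherwise.
For every \(\mu \in \Mscr\) and \(x \in [0,1]\) there is an affine \(\varphi:M(S) \to [0,1]\) such that \(\varphi(\mu)=x\) and
\[
\varphi(\xi*\eta) \leq \varphi(\xi)\varphi(\eta) \qquad \textrm{for all } \xi,\eta \in \Mscr.
\]
\end{thm}

This determines how nearly any polynomial fixed point equation can be solved.
If \(w\) is a nonassociative product of \(\#(w)\) copies of a single variable, let \(w(\mu)\) be its value at \(\mu\).
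To a finite convex combination \(Q(\mu) = \sum_j a_j w_j(\mu)\) of such products, associate the real polynomial \(q(x) = \sum_j a_j x^{\#(w_j)}\).

\begin{thm} \label{poly}
If \((S,*)\) is any binary system and \(K\) is a nonempty convex subsystem of \(M(S)\), then
\[
\inf_{\mu \in K} \|Q(\mu)-\mu\| \leq 2\max_{0 \leq x \leq 1} \big(x-q(x)\big).
\]
Equality holds if \(*\) is bounded-to-one and either \((S,*)\) is acyclic or every element of \(K\) is diffuse.
\end{thm}

Thus Moore's version of Ellis's Lemma becomes true if an error greater than \(1/2\) is allowed, and is false for every error less than \(1/2\).
It will also follow that for an injective operation on a set of any cardinality, the only idempotent means are the point masses at idempotent elements.
``Bounded-to-one'' cannot be weakened to ``finite-to-one,'' as addition on the positive integers shows.

The last result settles the case of three factors.
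It gives a negative answer to the problem, raised in \cite[\S 3]{Moore_HEF}, of finding a mean \(\mu\) such that \(\mu\), \(\mu*\mu\), and \(\mu*(\mu*\mu)\) agree on a given function.

\begin{thm} \label{three}
If \((S,*)\) is a free binary system, then there are \(c:S \to [0,1]\) and \(\epsilon>0\) such that every \(\mu \in M(S)\) satisfies
\[
\mu*(\mu*\mu)(c) \geq \mu*\mu(c)+\epsilon .
\]
\end{thm}

Several ideas in the proofs come from elsewhere.
Section \ref{cover_sec} builds on Moore's device \cite{Moore_idem} of letting the left factor of a product decide how deeply the right factor is inspected.
The contradiction there is a real valued form of Yablo's paradox \cite{Yablo}; the use of a fixed point theorem to assign such truth values is familiar from fuzzy logic \cite{HPS}.
The fact that \(1/2\) cannot be increased in Theorem \ref{main} is implicit in the work of Belk and Brown on trees of bounded height \cite[\S 5.3]{Belk}, \cite{BB}.
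The proof of Theorem \ref{three} adapts the recursive Hilbert space coloring of \cite{OpenAI}, in the form given in \cite{KL}.
Theorems \ref{main}--\ref{poly} use neither that method nor the nonamenability of \(F\), and I do not obtain from them any new bound for \(F\) itself.

Below, \(\N\) is the set of nonnegative integers, and sequences are indexed from \(0\).
The coordinate projections of \(S \times S\) are \(\pi_0\) and \(\pi_1\).
The formula for \(\mu*\nu\) defines a bilinear operation on \(\ell^\infty(S)^*\) with \(\|\xi*\eta\| \leq \|\xi\|\,\|\eta\|\), which will be used without comment.

\section{Diffuse means do not map onto their own squares}
\label{cover_sec}

We will work with countably additive measures on \v{C}ech--Stone compactifications.
If \(A \subseteq X\), then \(\cl{A}\) denotes the corresponding clopen subset of \(\beta X\).
A subset of \(\beta X\) is \emph{measurable} if it belongs to the \(\sigma\)-algebra generated by the clopen sets.
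A bounded function on \(X\) extends continuously to \(\beta X\), and a map \(X \to Y\) extends continuously to a map \(\beta X \to \beta Y\).
A mean \(\sigma\) on \(X\) determines a unique probability measure on the measurable sets with \(\sigma(\cl{A})=\sigma(A)\).
In each case the same symbol will be used for the extension.
These extensions respect integrals, images, linear combinations, and inequalities.

Every measurable set can be approximated in measure by clopen sets.
In particular, the norm of a linear combination of means is the total variation of the corresponding measure.
Since \(\xi \otimes \eta(A \times B)=\xi(A)\eta(B)\), we also have the following.

\begin{fact} \label{indep}
With respect to \(\xi \otimes \eta\), the maps \(\pi_0,\pi_1:\beta(S \times S) \to \beta S\) are independent and have distributions \(\xi\) and \(\eta\).
\end{fact}

Call \(T:\beta X \to \beta Y\) \emph{piecewise induced} if \(\beta X\) can be partitioned into countably many measurable sets, on each of which \(T\) agrees with the extension of a map \(X \to Y\).
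Such maps are measurable and are closed under composition.
Approximating finitely many of the pieces by disjoint clopen sets gives the next fact.

\begin{fact} \label{approx}
If \(T:\beta X \to \beta Y\) is piecewise induced, \(\sigma \in M(X)\), and \(\epsilon>0\), then some map \(X \to Y\) has an extension which agrees with \(T\) outside a set of \(\sigma\)-measure less than \(\epsilon\).
\end{fact}

The goal of this section is the following proposition.

\begin{prop} \label{key}
Let \(\sigma\) be a mean on a set \(S\) and let \(P \subseteq \beta S\) be a measurable set containing no atom of \(\sigma\).
Suppose that \(T:\beta S \to \beta(S \times S)\) is piecewise induced and that:
\begin{enumerate}

\item \label{nonsing}
\(P \cap T^{-1}(N)\) is \(\sigma\)-null whenever \(N\) is \(\sigma \otimes \sigma\)-null;

\item \label{return}
\(\pi_0 Tp\) and \(\pi_1 Tp\) are in \(P\) for \(\sigma\)-a.e. \(p \in P\).

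\end{enumerate}
Then \(\sigma(P)=0\).
\end{prop}

Taking \(P=\beta S\) shows that no map \(S \to S \times S\) sends a diffuse mean \(\sigma\) to \(\sigma \otimes \sigma\).
For ultrafilters this is a classical property of the Rudin--Keisler order; see \cite{RB} for that order on means.

Fix \(\sigma\), \(P\), and \(T\) as in the proposition, and set \(L:=\pi_0 T\) and \(R:=\pi_1 T\).
The two hypotheses and Fact \ref{indep} have the following consequence.

\begin{fact} \label{iterate}
If a property holds at almost every point of \(P\), then for a.e. \(p \in P\) it holds at \(Lp\) and at \(R^k p\) for every \(k\).
\end{fact}

For \(h:S \to \N\), let
\[
H(h):=\bigcap_n \cl{\{s \in S \mid h(s)>n\}}
\]
be the set on which \(h\) is infinite.
Choose \(\Seq{h_j \mid j<\infty}\) so that the measure of \(H:=\bigcup_j H(h_j)\) is as large as possible.
Then \(H(h) \setminus H\) is null for every \(h\).

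If \(S\) is countable, the first claim follows at once by taking \(h\) to be injective.
In general one has to deal with countably additive measures on the power set of \(S\).
For this we use the Gabay--O'Connor solution of the infinite hat problem; see \cite{HT}.

\begin{claim} \label{hats}
The set \(C:=P \setminus H\) is null.
\end{claim}

\begin{proof}
For \(A \subseteq S\), set \(\tau(A):=\sigma(C \cap \cl{A})\).
If the sets \(A_n\) decrease to \(\emptyset\), then \(\bigcap_n \cl{A_n}=H(h)\), where \(h(s)\) is the least \(n\) with \(s \notin A_n\).
Hence \(\tau\) is countably additive.
The sets \(C \cap \cl{A}\) therefore form a metrically complete, as well as dense, subset of the measure algebra of \(C\).
So every measurable set agrees a.e. on \(C\) with a clopen set.
Apply this to the pieces of \(T\).
After being changed by \(\tau\)-null sets, the resulting subsets of \(S\) form a partition.
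Thus there is a single map \(g=(l,r):S \to S \times S\) whose extension agrees with \(T\) a.e. on \(C\).

Each set \(r^{-1}(H(h_j))=H(h_j \circ r)\) meets \(C\) in a null set, so \(Rp \in C\) for a.e. \(p \in C\).
By Fact \ref{iterate}, it follows that preimages of \(\tau\)-null sets under \(r\) are \(\tau\)-null.

Next let \(e:S \to S\) be arbitrary and set \(\Gamma:=\{(e(t),t) \mid t \in S\}\).
For \(\epsilon>0\), the set \(E:=\{s \mid \sigma(e^{-1}(s))>\epsilon\}\) is finite and
\(\sigma \otimes \sigma(\Gamma \setminus (E \times S)) \leq \epsilon\).
Since \(\sigma(P \cap E)=0\) and \(\epsilon\) is arbitrary, \(\cl{\Gamma} \cap \pi_0^{-1}(P)\) is null.
The hypotheses on \(T\) now give \(Tp \notin \cl{\Gamma}\) for a.e. \(p \in P\).
Therefore
\[
N_e:=g^{-1}(\Gamma)=\{s \in S \mid l(s)=e(r(s))\}
\]
is \(\tau\)-null.

Select a representative from each class of sequences in \(S\) modulo eventual equality.
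Given \(n\) and \(t\), the sequences whose term in position \(n+1+k\) is \(l(r^k(t))\) for every \(k\) all lie in one class.
Let \(e_n(t)\) be the term in position \(n\) of its representative.
If \(s \in S\), then \(\Seq{e_n(r^{n+1}(s)) \mid n<\infty}\) is the representative of \(\Seq{l(r^n(s)) \mid n<\infty}\), and so \(r^n(s) \in N_{e_n}\) for all large \(n\).
Thus \(S=\bigcup_n r^{-n}(N_{e_n})\) is \(\tau\)-null, which means that \(\sigma(C)=0\).
\end{proof}

The next claim is where the order of integration is exploited.
It allows a limit to be computed by a single bounded function on \(S \times S\).

\begin{claim} \label{limit}
Suppose that \(f_n:S \to [0,1]\) and that \(f_n \to f\) a.e. on \(\beta S\).
If \(h:S \to \N\) and \(G(s,t):=f_{h(s)}(t)\), then \(G=f \circ \pi_1\) holds \(\sigma \otimes \sigma\)-a.e. on \(\pi_0^{-1}(H(h))\).
\end{claim}

\begin{proof}
Let \(\|\cdot\|_1\) be the norm of \(L^1(\sigma)\).
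By the definition of \(\sigma \otimes \sigma\), the integral of \(|G(s,t)-f_n(t)|\) over \(\{(s,t) \mid h(s)>n\}\) is at most \(\sup_{k>n}\|f_k-f_n\|_1\).
Consequently
\[
\int_{\pi_0^{-1}(H(h))} |G-f \circ \pi_1|\ d(\sigma \otimes \sigma)
\leq \sup_{k>n}\|f_k-f_n\|_1+\|f_n-f\|_1 .
\]
The right hand side tends to \(0\) by bounded convergence.
\end{proof}

We now complete the proof of Proposition \ref{key}.
Define a piecewise induced map \(U:\beta S \to \beta(\N \times S)\) by
\(Up:=(h_j \times \mathrm{id})(Tp)\),
where \(j\) is least such that \(Lp \in H(h_j)\), and \(j=0\) if \(Lp \notin H\).
By Claim \ref{hats} and Fact \ref{iterate}, \(Lp \in H\) for a.e. \(p \in P\).
For each \(n\), use Fact \ref{approx} to choose maps \(g_{n,k}:S \to \N \times S\) for \(k<n\) such that, outside a set of measure less than \(2^{-n}\), we have \(g_{n,k}=UR^k\) for all \(k<n\).

There is a function \(z:\N \times S \to [0,1]\) satisfying
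\[
z(n,t)=\prod_{k<n}\big(1-z(g_{n,k}(t))\big)
\]
for all \(n\) and \(t\).
Indeed, the right hand side defines a continuous self-map of the compact convex set \([0,1]^{\N \times S}\), and this map has a fixed point by the Schauder--Tychonoff theorem.
Set \(f_n(t):=z(n,t)\).
The displayed identity extends by continuity to \(\beta S\).
By the Borel--Cantelli lemma, \(f_n\) converges a.e. to
\[
f(p):=\prod_{k<\infty}\big(1-z(UR^k p)\big).
\]
Apply Claim \ref{limit} to each \(h_j\); the corresponding function \(G\) is \(z \circ (h_j \times \mathrm{id})\).
In view of hypothesis (\ref{nonsing}), we obtain \(z(Up)=f(Rp)\) for a.e. \(p \in P\).

Suppose that \(\sigma(P)>0\).
By Fact \ref{iterate}, there is a \(p\) such that this last equation holds at every \(R^k p\).
The numbers \(y_k:=z(UR^k p)\) are in \([0,1]\) and satisfy
\[
y_k=\prod_{i>k}(1-y_i)
\]
for all \(k\).
If \(\sum_k y_k\) diverges, then all of these products vanish and every \(y_k\) is \(0\).
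If it converges, then \(y_k \geq 1-\sum_{i>k}y_i\) and so \(y_k \to 1\).
Both cases are absurd, and the proposition is proved.

\section{Submultiplicative functions of means exist}

This section contains the proof of Theorem \ref{submult}.
We begin with a reduction to finitely many means.

\begin{fact} \label{norm}
If \(\varphi:M(S) \to [0,1]\) is affine, \(\xi,\eta \in M(S)\), and \(a,b \geq 0\), then
\[
\|a\xi-b\eta\| \geq \big|a(2\varphi(\xi)-1)-b(2\varphi(\eta)-1)\big|.
\]
In particular, \(\|\xi-\eta\| \geq 2|\varphi(\xi)-\varphi(\eta)|\).
\end{fact}

This holds because \(2\varphi-1\) extends to a linear functional on \(\ell^\infty(S)^*\), which has norm at most \(1\) by the Jordan decomposition.

The affine functions \(M(S) \to [0,1]\) form a compact set in the topology of pointwise convergence.
It is therefore enough to satisfy the conclusion of the theorem, up to an arbitrarily small error, for \(\xi\) and \(\eta\) in a given finite set \(\Fscr \subseteq \Mscr\) containing \(\mu\).
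Every mean is a norm limit of means with finitely many atoms.
By Fact \ref{norm}, we may thus assume that the average \(\sigma\) of \(\Fscr\) has finitely many atoms, and that it has none unless \((S,*)\) is acyclic.
We may also assume that \(x<1\), since otherwise the constant function \(1\) works.

Set \(\lambda:=\sigma \otimes \sigma\) and write \(m(s,t):=s*t\).
Partition \(S \times S\) into finitely many sets \(W_i\) on which \(m\) is injective.
Choose \(d_i:S \to S \times S\) such that \(d_i \circ m\) is the identity on \(W_i\), and hence on \(\cl{W_i}\).
Define measures on \(\beta S\) by
\[
\lambda_i(E):=\lambda\big(\cl{W_i} \cap m^{-1}(E)\big).
\]
Let \(G_i\) be the complement of a measurable \(\lambda_i\)-null set whose \(\sigma\)-measure is as large as possible.
Then \(\lambda_i\)-null subsets of \(G_i\) are \(\sigma\)-null.

If \(p \in G_i\), call \(d_i p\) a \emph{factorization} of \(p\), and call \(\pi_0 d_i p\) and \(\pi_1 d_i p\) \emph{children} of \(p\).
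The \emph{descendants} of \(p\) are \(p\) itself, its children, their children, and so on.

\begin{claim} \label{factor}
The following are true:
\begin{enumerate}

\item \label{ae_factor}
\(\lambda\)-a.e. \(u \in \beta(S \times S)\) is a factorization of \(m(u)\);

\item \label{d_nonsing}
\(G_i \cap d_i^{-1}(N)\) is \(\sigma\)-null whenever \(N\) is \(\lambda\)-null;

\item \label{atoms}
every child of an atom \(s\) of \(\sigma\) is an atom of \(\sigma\) and a factor of \(s\).

\end{enumerate}
\end{claim}

\begin{proof}
The sets \(\cl{W_i}\) cover \(\beta(S \times S)\), since there are finitely many of them.
Almost every \(u \in \cl{W_i}\) satisfies \(m(u) \in G_i\), which gives (\ref{ae_factor}).
Item (\ref{d_nonsing}) follows from \(\lambda_i(d_i^{-1}(N))=\lambda(\cl{W_i} \cap N)\).
If \(s \in G_i\) is an atom, then \(\lambda_i(\{s\})>0\).
Hence \(s=a*b\) for a unique \((a,b) \in W_i\), and \(\sigma(\{a\})\sigma(\{b\})>0\).
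Since \(d_i(s)=(a,b)\), this gives (\ref{atoms}).
\end{proof}

Call a measurable set \(D \subseteq \beta S\) \emph{hereditary} if it contains all children of its elements.
Given such a \(D\), let \(D'\) be the set of all \(p\) such that every factorization \(u\) of a descendant of \(p\) satisfies \(\pi_0 u \in D\) or \(\pi_1 u \in D\).

\begin{claim} \label{grow}
If \(D\) is hereditary, then \(D'\) is hereditary and contains \(D\).
If moreover \(\sigma(D)<1\), then \(\sigma(D' \setminus D)>0\).
\end{claim}

\begin{proof}
Consider the countably many compositions
\[
d_{i_n} \circ (\pi_{k_{n-1}} d_{i_{n-1}}) \circ \cdots \circ (\pi_{k_0} d_{i_0}),
\]
each restricted to the measurable set of points for which every \(d_i\) is applied to an element of \(G_i\).
List these partial maps as \(\Seq{\rho_j \mid j<\infty}\).
Their values at \(p\) are exactly the factorizations of descendants of \(p\).
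Hence \(D'\) is measurable, and the rest of the first assertion is immediate from the definition.

Set \(P:=\beta S \setminus D\) and suppose that \(D' \setminus D\) is null.
We must show that \(P\) is null.
For \(p \notin D'\), let \(Tp:=\rho_j p\), where \(j\) is least such that \(\rho_j p\) is defined and has both projections in \(P\).
On \(D'\), let \(T\) be a constant element of \(S \times S\).
Then \(T\) is piecewise induced and satisfies hypothesis (\ref{return}) of Proposition \ref{key}.
By Claim \ref{factor}(\ref{d_nonsing}) and Fact \ref{indep}, preimages of null sets under each \(\rho_j\) are null, so \(T\) satisfies hypothesis (\ref{nonsing}).

If \(s \in P\) is an atom, then \(s \notin D'\).
By Claim \ref{factor}(\ref{atoms}), \(\pi_0 Ts\) is then an atom in \(P\) which is reached from \(s\) by passing to a factor one or more times.
As there are only finitely many atoms, repeating this step produces a cycle.
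This contradicts our assumption that \((S,*)\) is acyclic if \(\sigma\) has atoms.
Thus \(P\) contains no atoms, and it is null by Proposition \ref{key}.
\end{proof}

The family of hereditary sets \(D\) with \(\mu(D) \leq x\) contains \(\emptyset\) and is closed under unions of increasing sequences.
By exhaustion, it has an element \(D\) which is not contained in any element of larger \(\sigma\)-measure.
Since \(\mu(D)<1\) and \(\mu \leq |\Fscr|\sigma\), we have \(\sigma(D)<1\).
Claim \ref{grow} now implies that \(\mu(D) \leq x<\mu(D')\).
Choose \(\theta \in [0,1]\) so that
\[
f:=\chi_D+\theta\chi_{D' \setminus D}
\]
satisfies \(\int f\,d\mu=x\), and define \(\varphi(\xi):=\int f\,d\xi\) for \(\xi \in M(S)\).

Let \(u\) be a factorization of \(p\).
If \(p \in D\), then both projections of \(u\) are in \(D\).
If \(p \in D' \setminus D\), then both are in \(D'\) and at least one is in \(D\).
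Otherwise \(f(p)=0\).
In every case \(f(p) \leq f(\pi_0 u)f(\pi_1 u)\).
By Claim \ref{factor}(\ref{ae_factor}),
\[
f \circ m \leq (f \circ \pi_0)(f \circ \pi_1)
\]
holds \(\lambda\)-a.e.
If \(\xi,\eta \in \Fscr\), then \(\xi \otimes \eta \leq |\Fscr|^2\lambda\), so the inequality also holds \(\xi \otimes \eta\)-a.e.
Integrating it and using Fact \ref{indep} yields \(\varphi(\xi*\eta) \leq \varphi(\xi)\varphi(\eta)\).
This proves Theorem \ref{submult}.

\section{The optimal constants are \(1/2\) and \(2/3\)}

We will now prove Theorems \ref{main} and \ref{poly}, starting with the lower bounds.
If \(*\) is bounded-to-one, then a product with a diffuse factor is diffuse.
Hence the set \(\Mscr\) of Theorem \ref{submult} is a subsystem of \(M(S)\).

\begin{claim} \label{lower}
If \(*\) is bounded-to-one and \(\mu \in \Mscr\), then \(\|Q(\mu)-\mu\| \geq 2(x-q(x))\) for every \(x \in [0,1]\).
\end{claim}

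\begin{proof}
Take \(\varphi\) as in Theorem \ref{submult}.
By induction on \(w\), \(\varphi(w(\mu)) \leq x^{\#(w)}\).
Thus \(\varphi(Q(\mu)) \leq q(x)\), and Fact \ref{norm} applies.
\end{proof}

\begin{claim} \label{assoc}
If \(*\) is injective and \(\mu \in \Mscr\), then \(\|(\mu*\mu)*\mu-\mu*(\mu*\mu)\| \geq 2/3\).
\end{claim}

\begin{proof}
Set \(\nu:=\mu*\mu\).
For \(a,b \geq 0\) and \(x \in [0,1]\), Theorem \ref{submult} and Fact \ref{norm} give
\[
\|a\mu-b\nu\| \geq a(2x-1)-b(2x^2-1)
=\int_0^x (a-2by)\,dy-\int_x^1 (a-2by)\,dy .
\]
Choose \(x\) so that \(a-2by\) is nonnegative on \((0,x)\) and nonpositive on \((x,1)\).
Then
\begin{equation} \label{curve}
\|a\mu-b\nu\| \geq \int_0^1 |a-2by|\,dy .
\end{equation}

Let \(f\) and \(g\) be the densities of \(\mu\) and \(\nu\) with respect to \(\sigma:=(\mu+\nu)/2\) on \(\beta S\).
Since \(*\) is injective, \(\|\nu*\mu-\mu*\nu\|=\|\nu \otimes \mu-\mu \otimes \nu\|\).
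By Fact \ref{indep}, this is at least the distance between the ordinary product measures \(\nu \times \mu\) and \(\mu \times \nu\) on \(\beta S \times \beta S\).
Using Fubini's theorem and applying (\ref{curve}) twice, we find that this distance is
\begin{align*}
\int \big\|g(p)\mu-f(p)\nu\big\|\,d\sigma(p)
&\geq \int \int_0^1 |g(p)-2xf(p)|\,dx\,d\sigma(p) \\
&=\int_0^1 \|2x\mu-\nu\|\,dx
\geq \int_0^1 \int_0^1 |2x-2y|\,dy\,dx=\frac23 . \qedhere
\end{align*}
\end{proof}

The matching upper bounds come from a mean built in many thin layers, each of which is approximately rescaled by \(Q\).

\begin{claim} \label{layers}
Let \((S,*)\) be any binary system and let \(K\) be a nonempty convex subsystem of \(M(S)\).
For each \(n>0\) there are \(\Seq{\xi_k \mid k<n}\) in \(K\) whose average \(\mu_n\) satisfies
\[
\Big\|Q(\mu_n)-\frac1n\sum_{k<n}q'(k/n)\,\xi_k\Big\| \to 0
\qquad \textrm{as } n \to \infty .
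\]
\end{claim}

\begin{proof}
Suppose that \(y \geq 0\) and \(\nu \in yK\).
Let \(\Lambda_\nu\xi\) be the sum of those terms in the multilinear expansion of \(Q(\nu+\xi)\) in which \(\xi\) occurs exactly once.
Then \(\Lambda_\nu\) is linear, it maps \(K\) into \(q'(y)K\), and \(Q(\nu+\xi) \geq Q(\nu)+\Lambda_\nu\xi\) whenever \(\xi \geq 0\).
There are \(\xi \in K\) for which \(\|\Lambda_\nu\xi-q'(y)\xi\|\) is arbitrarily small.
This is trivial if \(q'(y)=0\); otherwise take Ces\`aro averages of an orbit of \(\Lambda_\nu/q'(y)\) in \(K\).

Fix \(n\) and set \(\nu_0:=0\).
Given \(\nu_k \in (k/n)K\), choose \(\xi_k \in K\) with
\(\|\Lambda_{\nu_k}\xi_k-q'(k/n)\xi_k\| \leq 1/n\)
and set \(\nu_{k+1}:=\nu_k+\xi_k/n\).
Then \(\mu_n=\nu_n\) and
\[
Q(\mu_n) \geq \frac1n\sum_{k<n}\Lambda_{\nu_k}\xi_k .
\]
The difference of the two sides is positive, so its norm is its total mass \(1-\frac1n\sum_{k<n}q'(k/n)\).
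This tends to \(1-q(1)+q(0)=0\).
\end{proof}

Since \(q'\) is nondecreasing and has integral \(1\) over \([0,1]\), Claim \ref{layers} gives
\[
\limsup_n \|Q(\mu_n)-\mu_n\| \leq \int_0^1 |q'(x)-1|\,dx=2\max_{0 \leq x \leq 1}\big(x-q(x)\big).
\]
Together with Claim \ref{lower}, this proves Theorem \ref{poly}.

Now let \(S\) be free and take \(Q(\mu)=\mu*\mu\).
Claims \ref{lower} and \ref{assoc} give the two inequalities of Theorem \ref{main}.
Up to an error tending to \(0\) in norm, \((\mu_n*\mu_n)*\mu_n-\mu_n*(\mu_n*\mu_n)\) equals
\[
\frac1{n^2}\sum_{j,k<n}\Big(\frac{2j}n-\frac{2k}n\Big)\,\xi_j*\xi_k .
\]
The norm of this sum is at most \(2n^{-3}\sum_{j,k<n}|j-k|\), which tends to \(2/3\).
So the second constant is optimal.
The next claim finishes the proof of Theorem \ref{main}.

\begin{claim}
If \((S,*)\) is free, then \(\|\mu*\mu-\mu\|=1/2\) for some \(\mu \in M(S)\).
\end{claim}

\begin{proof}
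Fix a generator \(e\), and let \(\gamma\) give mass \(4^{-n}\) to each product of \(n\) copies of \(e\).
The generating function of the Catalan numbers shows that \(\gamma\) has total mass \(1/2\).
Also \(\gamma=\delta_e/4+\gamma*\gamma\), where \(\delta_e\) is the point mass at \(e\).
The map \(\xi \mapsto \gamma*\xi+\xi*\gamma\) sends \(M(S)\) into itself, and it is weak* continuous because \(\gamma \in \ell^1(S)\).
Let \(\xi\) be a fixed point and set \(\mu:=\gamma+\xi/2\).
Then
\[
\mu*\mu=\gamma*\gamma+\tfrac12\xi+\tfrac14\xi*\xi=\mu+\tfrac14(\xi*\xi-\delta_e).
\]
Since \(\xi*\xi(\{e\})=0\), the last term has norm \(1/2\).
\end{proof}

Finally, suppose that \(*\) is bounded-to-one and \(\mu\) is idempotent.
If \(a\) is the total mass of the atoms of \(\mu\), then that of \(\mu*\mu\) is \(a^2\).
Claim \ref{lower} rules out \(a=0\), so \(a=1\) and \(\mu\) is a countable convex combination of point masses.
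If \(*\) is injective and \(b\) is the largest mass of an atom of \(\mu\), then \(b \leq b^2\).
In this case \(\mu\) is the point mass at an idempotent element, as asserted in the introduction.

\section{The analog of Hindman's Theorem fails for three factors}

In this section \((S,*)\) is free.
Let \(B\) be the closed unit ball of the real Hilbert space \(\ell^2\).
Following \cite{OpenAI}, we use a theorem of Benyamini and Sternfeld \cite{BS}:
\begin{quote}
\emph{There are a Lipschitz map \(g:B \to B\) and a \(\delta>0\) such that \(\|g(x)-x\| \geq \delta\) for all \(x \in B\).}
\end{quote}
Set \(v(x):=g(x)-x\), so that \(\delta \leq \|v(x)\| \leq 2\), and let \(\kappa\) be a Lipschitz constant for \(v\).
Fix \(a \in (0,1)\) with \((8\kappa^2+4)a<\delta^2\).
Define \(y:S \to B\) and \(c:S \to [-3,3]\) to be \(0\) on the generators and recursively:
\begin{itemize}

\item \(y(s*t):=\bar y(s,t)+a^2 v(\bar y(s,t))\), where \(\bar y(s,t):=(y(s)+y(t))/2\);

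\item \(c(s*t):=\langle v(y(s)),y(t)\rangle-a\|y(t)\|^2\).

\end{itemize}
The values of \(y\) remain in \(B\) because \(x+a^2v(x)\) is a convex combination of \(x\) and \(g(x)\).
Theorem \ref{three} follows from the next claim on replacing \(c\) by \((c+3)/6\).

\begin{claim}
Every \(\mu \in M(S)\) satisfies
\[
\mu*(\mu*\mu)(c)-\mu*\mu(c) \geq a^2\big(\delta^2-(8\kappa^2+4)a\big).
\]
\end{claim}

\begin{proof}
Integrals of bounded \(\ell^2\)-valued functions against means are taken in the weak sense.
Write \(\lambda:=\mu \otimes \mu\) and \(\nu:=\mu*\mu\), and set
\[
b:=\int y\,d\mu, \quad
V:=\int \|y-b\|^2\,d\mu, \quad
u:=\int v \circ y\,d\mu, \quad
w:=\int v \circ \bar y\,d\lambda .
\]
Since \(\int \bar y\,d\lambda=b\) and \(\int \langle y(s),y(t)\rangle\,d\lambda=\|b\|^2\), we have
\[
\int \|\bar y-b\|^2\,d\lambda=\frac V2
\qquad \textrm{and} \qquad
\int \|\bar y\|^2\,d\lambda=\int \|y\|^2\,d\mu-\frac V2 .
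\]
By the Cauchy--Schwarz inequality, \(u\) and \(w\) are both within \(\kappa\sqrt V\) of \(v(b)\).
All three vectors have norm at most \(2\), so \(\langle u,w\rangle \geq \delta^2-4\kappa\sqrt V\).
The function \(\|\cdot\|^2\) is \(2\)-Lipschitz on \(B\), and therefore the recursion for \(y\) gives
\[
\int y\,d\nu=b+a^2w
\qquad \textrm{and} \qquad
\int \|y\|^2\,d\nu \leq \int \|y\|^2\,d\mu-\frac V2+4a^2 .
\]
For every mean \(\eta\), the definition of \(c\) yields
\(\mu*\eta(c)=\langle u,\int y\,d\eta\rangle-a\int \|y\|^2\,d\eta\).
Hence
\[
\mu*\nu(c)-\mu*\mu(c) \geq a^2\delta^2-4\kappa a^2\sqrt V+\frac{aV}2-4a^3 .
\]
The claim follows since \(4\kappa a^2\sqrt V \leq aV/2+8\kappa^2a^3\).
\end{proof}

Now let \(c\) and \(\epsilon\) be as in Theorem \ref{three}, and let \(\Seq{\mu_i \mid i<\infty}\) be any sequence of finitely supported means.
Let \(\mu\) be its weak* limit along a nonprincipal ultrafilter.
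Taking all limits along this ultrafilter and using that the supports are finite, we have
\[
\mu*\mu(c)=\lim_i\lim_j \mu_i*\mu_j(c), \qquad
\mu*(\mu*\mu)(c)=\lim_i\lim_j\lim_k \mu_i*(\mu_j*\mu_k)(c).
\]
Consequently there are \(i<j<k\), with \(i\) as large as we wish, such that
\[
\mu_i*(\mu_j*\mu_k)(c)>\mu_i*\mu_j(c)+\epsilon/2 .
\]
These two values cannot both be within \(\epsilon/4\) of one number.
Both products are admissible in the sense of \cite{Moore_HEF} once \(i \geq 3\).
Thus Conjecture 1.3 of \cite{Moore_HEF}, which asks for a sequence on whose admissible products \(c\) is nearly constant, already fails for right associated products of at most three factors.
By \cite[Theorem 1.2]{Moore_HEF}, it holds for products of at most two.

\end{document}
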